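\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Burr's conjecture holds asymptotically for arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is proved that every digraph of chromatic number greater than
$2t+O(t^{19/20})$ contains every arborescence with $t$ edges. Regular
tournaments show that the constant $2$ cannot be lowered, so this is the
asymptotic form of Burr's 1980 conjecture for arborescences. The best
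published bound was $O(t\log t)$. The bound $(2+o(1))t$ extends to every
oriented tree whose vertices all lie within distance $o(t/\log t)$ of an
arborescence that it contains.
\end{abstract}
\maketitle

\section{AI Declaration Statement}

This paper, including its proofs, was written by an AI system (Claude). It has
not been checked by a human referee. Ideas taken from earlier work are credited
where they are used.

\section{Introduction}

A graph of chromatic number greater than $t$ has a subgraph of minimum degree
at least $t$, and so it contains every tree with $t$ edges. For oriented trees
there is no such reduction to density. Mubayi and Verstra\"ete~\cite{MV}
recently showed that average outdegree greater than $t-1$ forces every oriented
tree with $t$ edges when the host is Eulerian. However, a digraph of large
chromatic number may be acyclic, and then none of its Eulerian subdigraphs has
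an arc. The corresponding problem for arbitrary hosts is a conjecture of
Burr~\cite{Burr}; see Stein~\cite{Stein} for a survey.

\bigskip

All digraphs in this paper are finite, without loops or repeated arcs. Opposite
arcs are allowed. The chromatic number $\chi(D)$ is that of the underlying
graph, and for $X\subseteq V(D)$ we abbreviate $\chi(D[X])$ to $\chi(X)$. A set
$X$ is \emph{acyclic} if $D[X]$ has no directed cycle. An \emph{out-tree} is a
rooted tree with all edges directed away from the root, and its \emph{leaves}
are the vertices with no children. An \emph{arborescence} is an out-tree or the
reverse of an out-tree. A digraph is \emph{$T$-free} if it has no subdigraph
isomorphic to $T$. For an oriented tree $T$, put
\[
 g(T)=\max\{\chi(D): D\text{ is $T$-free}\}.
\]
This number is finite~\cite{Burr}, it is zero for the one-vertex tree, and it
does not change when all arcs of $T$ are reversed.

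\begin{conjecture}[Burr]\label{conj:burr}
If $T$ is an oriented tree with $t\ge1$ edges, then $g(T)\le 2t-1$.
\end{conjecture}

The bound would be sharp already for arborescences, since a regular tournament
on $2t-1$ vertices has no out-star with $t$ edges. Burr proved a quadratic
bound. Addario-Berry, Havet, Linhares Sales, Reed and
Thomass\'e~\cite{ABHLRT} improved it by a factor of about two, and showed that
acyclic $T$-free digraphs are $t$-colourable. Bessy, Gon\c{c}alves and
Reinald~\cite{BGR} obtained $O(t^{3/2})$, with the better leading term
$\sqrt{4/3}\,t^{3/2}$ for arborescences. Fan, Lu and Chen~\cite{FLC} then
proved $g(T)=O(t\log t)$. This is the best published bound for oriented trees,
and also for arborescences.

\bigskip

We prove the conjectured bound for arborescences up to a term of lower order.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $t\ge1$, every digraph
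$D$ with
\[
 \chi(D)>2t+Ct^{19/20}
\]
contains every arborescence with $t$ edges.
\end{theorem}

Nothing is assumed about the degrees, the height or the number of leaves of the
arborescence. The proof also allows arbitrarily oriented trees of almost linear
height to be attached to it. Distances in the next statement are measured in
the underlying tree.

\begin{theorem}\label{thm:near}
For every $\varepsilon>0$ there are $\delta>0$ and $t_0$ with the following
property. Let $T$ be an oriented tree with $t\ge t_0$ edges, and suppose that
all its vertices lie within distance $\delta t/\log t$ of some arborescence
$B\subseteq T$. Then $g(T)\le(2+\varepsilon)t$.
\end{theorem}

For tournaments, Conjecture~\ref{conj:burr} becomes Sumner's conjecture. Havet
and Thomass\'e~\cite{HT} proved it for arborescences by means of median orders,
and K\"uhn, Mycroft and Osthus~\cite{KMO} proved it for all large trees.
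Theorem~\ref{thm:main} is an asymptotic extension of the Havet--Thomass\'e
theorem from tournaments to all digraphs. For antidirected trees, which have no
directed path with two edges, density does suffice; see Riordan and
Scott~\cite{RS} and Santos, Stein and Williams~\cite{SSW}. The difficulty with
arborescences is that they combine branching with long directed paths.

\section{Short proof for paths}\label{sec:paths}

The Gallai--Roy theorem~\cite{Gallai,Roy} gives $g(P)=t$ for the directed path
$P$ with $t$ edges. We begin with a proof of the weaker bound $2t-1$, because
this is the argument that extends to trees.

Let $A$ be a spanning subdigraph of $D$, and let $\tau\ge0$. For
$X\subseteq V(D)$, define
\begin{equation}\label{eq:L}
 L(X)=\{v\in X: |N_A^+(v)\cap X|\le\tau\}.
\end{equation}
If $A$ has no arcs, then $L(X)=X$, and the next lemma is essentially the
partition lemma of Bessy, Gon\c{c}alves and Reinald~\cite[Section~3.1]{BGR}.
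The threshold $\tau$ will be needed in Section~\ref{sec:orders}. Out-neighbours
and sinks refer to $D$ unless $A$ is mentioned.

\begin{lemma}[Sink removal]\label{lem:sinks}
For every integer $p\ge0$ there are disjoint independent sets $K_1,\dots,K_p$
and an acyclic set $W$ such that, with
$X_j=V(D)\setminus(K_1\cup\dots\cup K_j)$, the following hold.
\begin{enumerate}
\item[(a)] $K_j\subseteq L(X_{j-1})$ for $1\le j\le p$, and
$W\subseteq L(X_p)$.
\item[(b)] For $2\le j\le p$, every vertex of $K_j$ has an out-neighbour in
$K_{j-1}$.
\item[(c)] If $p\ge1$, every sink of $D[W]$ has an out-neighbour in $K_p$.
\item[(d)] Every vertex of $L(X_p)\setminus W$ has an out-neighbour in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{complete} an acyclic set inside a set $L$, repeatedly add a vertex of
$L$ that has no out-neighbour in the current set. Each new vertex enters as a
sink, so the set stays acyclic. At the end, every other vertex of $L$ has an
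out-neighbour in it.

Let $W_0$ be a completion of $\varnothing$ inside $L(X_0)$. Given
$W_{j-1}\subseteq L(X_{j-1})$, let $K_j$ be the set of sinks of $D[W_{j-1}]$,
which is independent. By~\eqref{eq:L} we have
$W_{j-1}\setminus K_j\subseteq L(X_j)$. Let $W_j$ be a completion of this set
inside $L(X_j)$. Finally put $W=W_p$. Then (a) and (d) hold.

For (b) and (c), we show that every sink $v$ of $D[W_j]$, where $j\ge1$, has an
out-neighbour in $K_j$. If $v\notin L(X_{j-1})$, then deleting $K_j$ lowered
the outdegree of $v$ in $A$, and we are done. Suppose that $v\in L(X_{j-1})$.
Since $v\notin K_j$, either $v$ lies outside $W_{j-1}$ or it is not a sink of
$D[W_{j-1}]$. In both cases it has an out-neighbour $u\in W_{j-1}$. As $v$ is a
sink of $D[W_j]$ and $W_{j-1}\setminus K_j\subseteq W_j$, we have $u\in K_j$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $T$ be an out-tree with $t\ge1$ edges and $\ell$ leaves. The vertex set of
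every $T$-free digraph can be partitioned into $t-\ell$ independent sets and
$\ell$ acyclic sets, some possibly empty.
\end{proposition}

\begin{proof}
Number the leaves. Let $T_0$ be the root, and let $T_i$ be the union of the
paths from the root to the first $i$ leaves. Then $T_i$ is obtained from
$T_{i-1}$ by attaching a directed path of some length $p_i\ge1$ at its first
vertex. We show by induction on $i$ that every $T_i$-free digraph $D$ has a
partition into $e(T_i)-i$ independent sets and $i$ acyclic sets. For $i=0$ the
digraph has no vertices.

For $i\ge1$, apply Lemma~\ref{lem:sinks} with $p=p_i-1$ and with $A$ having no
arcs. Put $X=X_p\setminus W$. From any $v\in X$ we can step into $W$, continue
inside $W$ to a sink of $D[W]$, and then pass through $K_p,\dots,K_1$. This
gives a directed path of length at least $p_i$ which meets $X$ only in its
first vertex $v$. Any copy of $T_{i-1}$ in $D[X]$ would therefore extend to a
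copy of $T_i$, so $D[X]$ is $T_{i-1}$-free. Partition $X$ by induction, and add
the sets $K_1,\dots,K_p$ and $W$.
\end{proof}

If $T$ is a directed path, we obtain $t-1$ independent sets and one acyclic
set. Colouring each vertex of the acyclic set by the length of a longest
directed path starting at it in that set uses at most $t$ further colours.
Hence $g(T)\le2t-1$.

\section{The proof framework for trees}

In~\cite{BGR}, each acyclic set in Proposition~\ref{prop:reduce} is given its
own colours, which leads to a bound of order $\ell t$. Our main step is to show
that the $\ell$ acyclic sets together need only $t+o(t)$ colours when $\ell$ is
small. To do this we run the sink removal process a second time, with a
threshold that decreases at regular intervals. The process then supplies one
new vertex of the tree for almost every colour used, and the decreasing
threshold leaves room for $\ell$ branches to grow side by side. This gives the
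bound $(2+o(1))t$ for out-trees with few leaves.

The number of leaves is reduced beforehand by deleting leaves in large batches.
We show that a batch costs $2+o(1)$ colours per leaf. Thus each part of the
tree is paid for at the rate of two colours per edge. The external results used
are Brouwer's fixed point theorem, the Chernoff bounds and the Lov\'asz local
lemma. We also use two consequences of degeneracy: a digraph of maximum
outdegree at most $d$ is $(2d+1)$-colourable, and it is $(d+1)$-colourable if
it is acyclic.

\section{Absorbing sets and leaf extensions}\label{sec:leaves}

Fan, Lu and Chen~\cite{FLC} proved that a digraph of maximum outdegree $d$ has
a set of chromatic number $O(\log d)$ in which every other vertex has an
out-neighbour. We need many out-neighbours, at an asymptotically optimal cost.
The fixed point argument, the layering and the separate treatment of large
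outdegrees below come from their paper. To avoid their loss of a factor of two
between layers, we use a shifting argument in the style of Baker~\cite{Baker}.

Fix integers $d\ge1$ and $r\ge2$, and put
\begin{equation}\label{eq:mM}
 m=\lceil15r^3\log(2d)\rceil,\qquad M=(r-1)m,
\end{equation}
where the logarithm is natural.

\begin{lemma}[Bounded degrees]\label{lem:bounded}
Let $H$ be a digraph with maximum outdegree at most $d$ and maximum indegree at
most $(2d)^r$. Let $a_v\ge0$ be an integer for each $v\in V(H)$. Then there is
$S\subseteq V(H)$ such that the numbers $Y_v=a_v+|N_H^+(v)\cap S|$ satisfy
\[
 Y_v\ge m\quad\text{for }v\notin S,
 \qquad
 Y_v\le(1+2/r)m\quad\text{for }v\in S.
\]
\end{lemma}

\begin{proof}
Put $\sigma=(1+1/r)m$. For $x\in[0,1]^{V(H)}$, let
$y_v=a_v+\sum_{u\in N_H^+(v)}x_u$. By Brouwer's theorem, the continuous map
\[
 x_v\longmapsto\min\{1,\max\{0,x_v+\sigma-y_v\}\}
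\]
of the cube to itself has a fixed point $x$. At this point,
\begin{equation}\label{eq:fixed}
 x_v>0\ \Longrightarrow\ y_v\le\sigma,
 \qquad
 x_v<1\ \Longrightarrow\ y_v\ge\sigma.
\end{equation}
Place each vertex $v$ in $S$ independently with probability $x_v$. Then $Y_v$
is a sum of independent zero-one variables, $a_v$ of them constant, and
$\E Y_v=y_v$.

For such a sum $Y$ and $0<\eta<1$, the Chernoff bounds state that
$\Prob(Y\ge(1+\eta)\sigma)\le e^{-\eta^2\sigma/3}$ if $\E Y\le\sigma$, and that
$\Prob(Y\le(1-\eta)\sigma)\le e^{-\eta^2\sigma/2}$ if $\E Y\ge\sigma$. Take
$\eta=1/(r+1)$, so that $(1-\eta)\sigma=m$ and $(1+\eta)\sigma=(1+2/r)m$. Let
$E_v$ be the event that either $x_v<1$ and $Y_v<m$, or $x_v>0$ and
$Y_v>(1+2/r)m$. By~\eqref{eq:fixed},
\[
 \Prob(E_v)\le2e^{-m/(3r(r+1))}\le2e^{-m/(5r^2)}\le2(2d)^{-3r}.
\]

The local lemma~\cite{EL} says that events of probability at most $q$, each
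mutually independent of all but at most $\Delta$ of the others, are all avoided
with positive probability if $eq(\Delta+1)\le1$. The event $E_v$ is determined
by $S\cap N_H^+(v)$, so we may take $\Delta=d(2d)^r$. Since
\[
 2e(2d)^{-3r}\bigl(d(2d)^r+1\bigr)\le2e(2d)^{1-2r}\le 2e/8<1,
\]
some outcome of positive probability avoids every $E_v$. In this outcome
$x_v>0$ for $v\in S$ and $x_v<1$ for $v\notin S$, which proves the lemma.
\end{proof}

\begin{lemma}[Multiple absorption]\label{lem:absorb}
Every digraph $D$ of maximum outdegree at most $d$ has a set $S$ such that
every vertex outside $S$ has at least $M$ out-neighbours in $S$, and
\[
 \chi(S)\le(2+14/r)M.
\]
\end{lemma}

\begin{proof}
Let $n_j(v)$ be the number of directed walks of length $j$ ending at $v$. Since
$n_j(v)\le|V(D)|d^j$, the series $w(v)=\sum_{j\ge0}(2d)^{-j}n_j(v)$ converges,
and
\begin{equation}\label{eq:weights}
 w(v)=1+\frac1{2d}\sum_{u\in N^-(v)}w(u).
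\end{equation}
Define the \emph{layer} of $v$ to be
$\lambda(v)=\lfloor\log_{2d}w(v)\rfloor$. By~\eqref{eq:weights},
\begin{equation}\label{eq:layers}
 \lambda(v)\ge\lambda(u)-1\qquad\text{for every arc }u\to v.
\end{equation}

We choose disjoint sets $S_1,\dots,S_r$ in turn. At stage $i$, ignore the
vertices chosen at earlier stages and the vertices with
$\lambda(v)\equiv i\pmod r$. Divide the remaining vertices into the blocks
\[
 V_j=\{v: i+jr<\lambda(v)<i+(j+1)r\},\qquad j\in\mathbb Z.
\]
By~\eqref{eq:layers}, no arc goes from a block to a block of smaller index. If
$u$ and $v$ lie in the same block, then $w(u)>(2d)^{1-r}w(v)$. Hence
\eqref{eq:weights} shows that $D[V_j]$ has maximum indegree at most $(2d)^r$.

Treat the nonempty blocks in decreasing order of index. For $v\in V_j$, let
$a_v$ be the number of out-neighbours of $v$ placed in $S_i$ from blocks of
larger index. Apply Lemma~\ref{lem:bounded} to $D[V_j]$ and add the resulting
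set to $S_i$. Later blocks contain no out-neighbours of $V_j$. Thus, at the end
of the stage, $D[S_i]$ has maximum outdegree at most $(1+2/r)m$, and every
vertex which lies in a block but not in $S_i$ has at least $m$ out-neighbours
in $S_i$.

Put $S=S_1\cup\dots\cup S_r$. A vertex outside $S$ was ignored at exactly one
stage, so it has at least $(r-1)m=M$ out-neighbours in $S$. Finally, since
$r\le m$,
\[
 \chi(S)\le r\bigl(2(1+2/r)m+1\bigr)\le(2r+5)m
 =\Bigl(2+\frac7{r-1}\Bigr)M\le(2+14/r)M. \qedhere
\]
\end{proof}

\begin{lemma}[Leaf extension]\label{lem:leaf}
Let $T$ be an oriented tree with at most $d$ edges. Suppose that $T$ is
obtained from a subtree $T'$ by adding at most $M$ vertices, each adjacent to a
vertex of $T'$, and that the new arcs all leave $T'$ or all enter $T'$. Then
\[
 g(T)\le g(T')+(2+14/r)M.
\]
\end{lemma}

\begin{proof}
By reversal, assume that the new arcs leave $T'$. Let $D$ be $T$-free, and let
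$U$ be its set of vertices of outdegree at most $d$. Apply
Lemma~\ref{lem:absorb} to $D[U]$ to obtain $S\subseteq U$. It suffices to show
that $D-S$ is $T'$-free.

Suppose that $T'$ is embedded in $D-S$. First consider the new vertices whose
neighbour is embedded in $U$. There are at most $M$ of them, and each has at
least $M$ possible images in $S$, so we can give them distinct images. Then
embed the other new vertices one at a time. In each case the image of the
neighbour has more than $d$ out-neighbours, while at most $d$ vertices have
been used. We obtain a copy of $T$ in $D$, a contradiction.
\end{proof}

\section{Descending orders and the main colouring inequality}
\label{sec:orders}

We first describe an order along which an out-tree can be embedded at the cost
of about one level per vertex.

\begin{definition}\label{def:order}
Let $\ell,\mu\ge1$ be integers. An \emph{$(\ell,\mu)$-descending order} on a
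digraph consists of a linear order $\prec$ on its vertices and a positive
integer \emph{level} $c(v)$ for each vertex $v$. The level is nondecreasing
along $\prec$, and every vertex $v$ with $c(v)>\mu$ has
\begin{enumerate}
\item[(i)] an out-neighbour $u\prec v$ with $c(u)\ge c(v)-1$, and
\item[(ii)] at least $\ell$ out-neighbours $u\prec v$ with $c(u)\ge c(v)-\mu$.
\end{enumerate}
\end{definition}

The vertex supplied by (i) may already be occupied by another branch of the
tree. This does no harm, because that branch can then continue from the high
level. We always extend the highest branch, as in the pebbling argument of
Fortune, Hopcroft and Wyllie~\cite{FHW} for acyclic digraphs.

\begin{lemma}[Embedding]\label{lem:embed}
Let $T$ be an out-tree with $t\ge1$ edges and $\ell$ leaves. If $D$ has an
$(\ell,\mu)$-descending order with a vertex of level at least $t+\ell\mu$, then
$D$ contains $T$.
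\end{lemma}

\begin{proof}
Embed the root at such a vertex. We then \emph{process} the vertices of $T$ one
at a time, where processing an embedded vertex means embedding all its
children. A vertex is \emph{active} if it is embedded but not yet processed.
While active vertices exist, let $H$ be the largest level of their images. We
maintain two properties.
\begin{enumerate}
\item[(1)] The image of every active vertex precedes the image of every
processed vertex.
\item[(2)] The image of every active vertex has level at least $H-\mu$.
\end{enumerate}
At each step we process the active vertex $x$ whose image $v$ is last in
$\prec$. Thus $c(v)=H$.

If $x$ is a leaf, nothing is embedded. Both properties persist, and by (2) the
value of $H$ falls by at most $\mu$.

Suppose that $x$ has $s\ge1$ children and that $H>\mu$. Let $a$ be the number
of other active vertices. These vertices and the children of $x$ are the roots
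of $a+s$ disjoint subtrees, each containing a leaf of $T$. Hence $a+s\le\ell$.
The set
\[
 Q=\{u\in N^+(v): u\prec v,\ c(u)\ge H-\mu\}
\]
has at least $\ell$ elements, and it contains a vertex $u^*$ of level at least
$H-1$. By (1), every used vertex of $Q$ is the image of one of the $a$ other
active vertices. We can therefore embed the children of $x$ at unused vertices
of $Q$, and we include $u^*$ if it is unused. Both properties persist. Whether
or not it was used before, $u^*$ is now the image of an active vertex, so $H$
falls by at most one.

It remains to check that $H>\mu$ whenever a vertex with children is to be
processed. The tree has $t+1-\ell$ such vertices. At that moment at most
$t-\ell$ of them, and at most $\ell-1$ leaves, have been processed. Therefore
\[
 H\ge t+\ell\mu-(t-\ell)-(\ell-1)\mu=\mu+\ell>\mu.
\]
So the process continues until all of $T$ is embedded.
\end{proof}

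\begin{theorem}[Main colouring inequality]\label{thm:colour}
Let $T$ be an out-tree with $t\ge1$ edges and $\ell$ leaves. Let $D$ be a
$T$-free digraph whose vertex set is partitioned into $\theta$ acyclic sets.
For any integer $\mu\ge2$, put $N=\lceil t/\mu\rceil+\ell$. Then
\begin{equation}\label{eq:colour}
 \chi(D)\le t+(\ell+1)\mu+\theta\ell N^2.
\end{equation}
\end{theorem}

\begin{proof}
Let $A$ be the spanning subdigraph formed by the arcs with both ends in the
same part. It has no directed cycle. We delete vertices in $N$ rounds. In round
$i$, apply Lemma~\ref{lem:sinks} to the subdigraph induced by the remaining
vertices, using the restriction of $A$ and the parameters
\[
 p=\mu-1,\qquad \tau_i=\ell(N-i).
\]
Denote the resulting sets by $K_{i,1},\dots,K_{i,\mu-1}$ and $W_i$, and let
$R_i$ be the set $L(X_p)$ of the lemma. In particular $W_i\subseteq R_i$.
Delete the sets
\[
 K_{i,1},\ \dots,\ K_{i,\mu-1},\ R_i
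\]
in this order. Give the vertices of $K_{i,j}$ level $(i-1)\mu+j$, and give the
vertices of $R_i$ level $i\mu$.

Order the deleted vertices by increasing level. Within $K_{i,j}$ the order is
arbitrary. Within $R_i$, place $W_i$ first, and order it so that every arc of
$D[W_i]$ points to an earlier vertex. We claim that this is an
$(\ell,\mu)$-descending order on the subdigraph induced by the deleted
vertices. Let $v$ have level greater than $\mu$, so that it is deleted in a
round $i\ge2$.

\medskip
\noindent\textbf{Condition (ii).}
Since $v\notin R_{i-1}$, just before $R_{i-1}$ was deleted more than
$\tau_{i-1}$ vertices of $N_A^+(v)$ remained. Just before the level of $v$ was
deleted, at most $\tau_i=\tau_{i-1}-\ell$ of them remained, by
Lemma~\ref{lem:sinks}(a) or the definition of $R_i$. Thus $v$ has more than
$\ell$ out-neighbours $u$ with
\begin{equation}\label{eq:drop}
 (i-1)\mu\le c(u)<c(v).
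\end{equation}
As $c(v)\le i\mu$, this proves (ii).

\medskip
\noindent\textbf{Condition (i).}
If $v\in K_{i,1}$, then (i) follows from~\eqref{eq:drop}. If $v\in K_{i,j}$
with $j\ge2$, or if $v$ is a sink of $D[W_i]$, then $v$ has an out-neighbour of
level $c(v)-1$ by Lemma~\ref{lem:sinks}(b) or (c). Every other vertex of $R_i$
has an out-neighbour in $W_i$, by Lemma~\ref{lem:sinks}(d) or because it is not
a sink. That out-neighbour is earlier and has the same level. This proves the
claim.

\medskip
\noindent\textbf{Counting the colours.}
Suppose that some vertex survives all $N$ rounds. Then the set remaining just
before $R_N$ is deleted is nonempty. Since $A$ has no directed cycle, some
vertex of this set has no out-neighbour of $A$ in it, and so
$R_N\ne\varnothing$. The vertices of $R_N$ have level $N\mu\ge t+\ell\mu$, and
Lemma~\ref{lem:embed} gives a copy of $T$, a contradiction. Hence every vertex
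is deleted.

Each $K_{i,j}$ is independent. The intersection of $R_i$ with one of the
$\theta$ parts induces an acyclic digraph of maximum outdegree at most
$\tau_i$. It follows that $\chi(R_i)\le\theta(\tau_i+1)\le\theta\ell N$.
Therefore
\[
 \chi(D)\le N(\mu-1)+\theta\ell N^2,
\]
and $N\mu\le t+(\ell+1)\mu$ gives~\eqref{eq:colour}.
\end{proof}

All implicit constants below are absolute.

\begin{proposition}\label{prop:few}
If $T$ is an out-tree with $t\ge1$ edges and $\ell$ leaves, then
\[
 g(T)\le2t+O\bigl(\ell^{4/3}t^{2/3}+\ell^4\bigr).
\]
\end{proposition}

\begin{proof}
Partition a $T$-free digraph as in Proposition~\ref{prop:reduce}. The
independent sets need at most $t$ colours. The union of the acyclic sets
induces a $T$-free digraph, to which we apply Theorem~\ref{thm:colour} with
$\theta=\ell$ and $\mu=\lceil(\ell t^2)^{1/3}\rceil+1$. Then
$N\le(t/\ell)^{1/3}+\ell+1$, and so
\[
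 (\ell+1)\mu+\ell^2N^2=O\bigl(\ell^{4/3}t^{2/3}+\ell^4\bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:near}]
Let $T$ be an oriented tree with $t\ge1$ edges, all of whose vertices lie
within distance $h$ of an arborescence $B\subseteq T$, where $h\ge0$ is an
integer. By reversal, assume that $B$ is an out-tree. Let $r\ge2$ be an
integer, and define $M$ by~\eqref{eq:mM} with $d=t$. Thus
$M=O(r^4\log(2t))$. We claim that
\begin{equation}\label{eq:final}
 g(T)\le(2+14/r)t+18hM+O\bigl(M^{4/3}t^{2/3}+M^4\bigr).
\end{equation}

For $j=h,h-1,\dots,1$ in turn, delete the vertices at distance $j$ from $B$. At
that time each of them has degree one. Divide them into two classes according
to the direction of their arc, and delete each class in batches of size $M$,
with at most one smaller batch. This leaves $B$. Next, as long as the current
out-tree has at least $M$ leaves, delete a batch of exactly $M$ leaves. Since
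$M\ge2$, the root is never deleted. We end with an out-tree $T'$ with
$t'\ge0$ edges and fewer than $M$ leaves.

There are at most $(t-t')/M+2h$ batches, and Lemma~\ref{lem:leaf} applies to
each of them. As $2+14/r\le9$, we obtain
\[
 g(T)\le g(T')+(2+14/r)(t-t')+18hM.
\]
If $t'=0$ then $g(T')=0$. Otherwise Proposition~\ref{prop:few} applies to
$T'$. In both cases~\eqref{eq:final} follows.

For Theorem~\ref{thm:main}, take $h=0$ and $r=\lceil t^{1/20}\rceil+1$. Then
$M=O(t^{1/5}\log(2t))$, and~\eqref{eq:final} gives
\[
 g(T)\le2t+O\bigl(t^{19/20}+t^{14/15}\log^{4/3}(2t)+t^{4/5}\log^4(2t)\bigr)
 =2t+O(t^{19/20}).
\]

For Theorem~\ref{thm:near}, fix $r$ with $14/r\le\varepsilon/3$. Then
$M\le C_r\log t$ for all $t\ge2$, where $C_r$ depends only on $r$. If
$\delta=\varepsilon/(54C_r)$ and $h\le\delta t/\log t$, then
$18hM\le\varepsilon t/3$. The last term of~\eqref{eq:final} is at most
$\varepsilon t/3$ once $t$ is large.
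\end{proof}

\section{Further consequences and questions}

\subsection{Hosts with few acyclic parts}

The least number $\theta$ of acyclic sets partitioning $V(D)$ is the
dichromatic number of $D$. Let $T$ be an arborescence with $t$ edges and $\ell$
leaves, and suppose that $\theta\ell^3=o(t)$. Taking
$\mu=\lceil\varepsilon t/\ell\rceil$ in Theorem~\ref{thm:colour}, with
$\varepsilon$ tending to zero slowly, shows that every $T$-free digraph of
dichromatic number $\theta$ satisfies
\[
 \chi(D)\le(1+o(1))t.
\]
The transitive tournament on $t$ vertices shows that this is asymptotically
sharp. So for these trees, the bound of~\cite{ABHLRT} for acyclic hosts remains
asymptotically valid for unions of many acyclic sets.

\subsection{The exact bound}

We have not proved the exact inequality $g(T)\le2t-1$ for arborescences. Dross
and Havet~\cite{DH} conjectured a bound in terms of the number of leaves, which
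would give $g(T)=(1+o(1))t$ for trees with $o(t)$ leaves. For arborescences
with few leaves, our proof spends $t$ colours in
Proposition~\ref{prop:reduce} and another $t+o(t)$ in
Theorem~\ref{thm:colour}. It would be interesting to know whether the two steps
can share their colours.

\subsection{Other oriented trees}

Theorem~\ref{thm:near} does not cover all oriented trees. However,
Lemma~\ref{lem:leaf} reduces the asymptotic form of
Conjecture~\ref{conj:burr} to trees with logarithmically many vertices of
degree one.

\begin{proposition}\label{prop:core}
For every integer $r\ge2$, every oriented tree $T$ with $t\ge1$ edges has a
subtree $T'$ with $O(r^4\log(2t))$ vertices of degree one such that
\[
 g(T)\le g(T')+(2+14/r)\bigl(t-e(T')\bigr).
\]
\end{proposition}

\begin{proof}
Define $M$ by~\eqref{eq:mM} with $d=t$. As long as the tree has at least $2M$
vertices of degree one, some $M$ of them are all sources or all sinks. Delete
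these and apply Lemma~\ref{lem:leaf}.
\end{proof}

To treat the remaining trees by our method, one would want an order in which
every vertex has both in-neighbours and out-neighbours a few levels below it.
The construction in Theorem~\ref{thm:colour} supplies only one of the two
directions.

\begin{thebibliography}{99}

\bibitem{ABHLRT}
L. Addario-Berry, F. Havet, C. Linhares Sales, B. Reed and S. Thomass\'e,
Oriented trees in digraphs, \emph{Discrete Math.} 313 (2013), 967--974.

\bibitem{Baker}
B. S. Baker, Approximation algorithms for NP-complete problems on planar
graphs, \emph{J. ACM} 41 (1994), 153--180.

\bibitem{BGR}
S. Bessy, D. Gon\c{c}alves and A. Reinald, Oriented trees in
$O(k\sqrt k)$-chromatic digraphs, a subquadratic bound for Burr's conjecture,
arXiv:2402.19351.

\bibitem{Burr}
S. A. Burr, Subtrees of directed graphs and hypergraphs,
\emph{Congr. Numer.} 28 (1980), 227--239.

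\bibitem{DH}
F. Dross and F. Havet, On the unavoidability of oriented trees,
\emph{J. Combin. Theory Ser. B} 151 (2021), 83--110.

\bibitem{EL}
P. Erd\H{o}s and L. Lov\'asz, Problems and results on $3$-chromatic hypergraphs
and some related questions, in \emph{Infinite and Finite Sets}, North-Holland,
1975, 609--627.

\bibitem{FLC}
L. Fan, J. Lu and Y. Chen, A near-linear upper bound for Burr's conjecture,
arXiv:2609.18175.

\bibitem{FHW}
S. Fortune, J. Hopcroft and J. Wyllie, The directed subgraph homeomorphism
problem, \emph{Theoret. Comput. Sci.} 10 (1980), 111--121.

\bibitem{Gallai}
T. Gallai, On directed paths and circuits, in \emph{Theory of Graphs (Tihany,
1966)}, Academic Press, 1968, 115--118.

\bibitem{HT}
F. Havet and S. Thomass\'e, Median orders of tournaments: a tool for the second
neighborhood problem and Sumner's conjecture, \emph{J. Graph Theory} 35 (2000),
244--256.

\bibitem{KMO}
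D. K\"uhn, R. Mycroft and D. Osthus, A proof of Sumner's universal tournament
conjecture for large tournaments, \emph{Proc. Lond. Math. Soc.} 102 (2011),
731--766.

\bibitem{MV}
D. Mubayi and J. Verstra\"ete, Erd\H{o}s--S\'os for digraphs, arXiv:2609.10987.

\bibitem{RS}
O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os conjecture,
arXiv:2609.15893.

\bibitem{Roy}
B. Roy, Nombre chromatique et plus longs chemins d'un graphe,
\emph{Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle} 1 (1967),
129--132.

\bibitem{SSW}
G. Santos, M. Stein and E. Williams, Are trees really just butterflies in
disguise?, arXiv:2609.09142.

\bibitem{Stein}
M. Stein, Oriented trees and paths in digraphs, arXiv:2310.18719.

\end{thebibliography}

\end{document}
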